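\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{esint}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jac}{\mathbf{J}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Fill}{\operatorname{FillArea}}
\newcommand{\md}{\operatorname{md}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\CAT}{\mathrm{CAT}(0)}

\begin{document}

\title[Almost Euclidean Dehn functions]{Almost Euclidean Dehn functions and non-positive curvature: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Dehn function, isoperimetric inequality, non-positive curvature, ultralimits, asymptotic cones, Holmes--Thompson area}
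\subjclass[2020]{53C23, 20F65, 49Q05}

\begin{abstract}
We give a short proof of Wenger's theorem that asymptotic cones and ultralimits of spaces with almost Euclidean Dehn function are $\CAT$. The proof applies to all complete length spaces. It does not use the solution of Plateau's problem, the regularity or intrinsic structure of minimal discs, or the stability of Dehn functions. The isoperimetric criterion for $\CAT$-spaces of Lytchak--Wenger and Stadler--Wenger is not used either and is obtained as a corollary.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

The Dehn function $\delta_X(r)$ of a metric space $X$ is the best upper bound for the area required to span a disc in a loop of length at most $r$. For the Euclidean plane it equals $\frac{r^2}{4\pi}$. Lytchak and Wenger \cite{LW18b} discovered that a proper geodesic space whose Dehn function does not exceed the Euclidean one is $\CAT$, and Wenger \cite{Wen19} showed that this phenomenon persists on large scales. The purpose of this article is to prove Wenger's theorem directly.

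Throughout, area means parametrized Hausdorff area and $\delta_X$ is defined with Sobolev discs, see Section~\ref{sec:dehn}. Since $\delta_X$ is at most the Dehn function defined with Lipschitz discs, the results hold for the latter as well.

\begin{thm}\label{thm:cones}
Let $X$ be a complete length space with
$$\limsup_{r\to\infty}\frac{\delta_X(r)}{r^2}\leq\frac{1}{4\pi}.$$
Then all asymptotic cones of $X$ are $\CAT$.
\end{thm}

This is a special case of a local statement about sequences of spaces.

\begin{thm}\label{thm:main}
Let $0<r_0\leq\infty$ and let $(X_n)$ be a sequence of complete length spaces such that
$$\limsup_{n\to\infty}\delta_{X_n}(r)\leq \frac{r^2}{4\pi}\qquad\text{for every }r\in(0,r_0).$$
Then, in any ultralimit of $(X_n)$, all geodesic triangles of perimeter less than $r_0$ are $\CAT$.
\end{thm}

The hypothesis holds if $\delta_{X_n}(r)\leq\frac{1+\eps_n}{4\pi}r^2+\eps_n$ on $(0,r_0)$ with $\eps_n\to0$. So the two theorems contain Theorems 1.1 and 7.1 of \cite{Wen19}, where the spaces are proper and geodesic.

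The statements are known and our contribution is the proof. The earlier proofs span a minimal disc in a given triangle. They then appeal to the regularity theory of such discs \cite{LW17}, to the intrinsic metric surface associated with them \cite{LW18a}, and to the theorem that this surface is $\CAT$ \cite{LW18b}, \cite{LW20}. They differ in how the minimal disc is found. Wenger \cite{Wen19} solves Plateau's problem in the ultralimit, using the stability of Dehn functions of proper spaces \cite{LWY20} and a discretization of fillings. Stadler and Wenger \cite{SW25} remove properness and treat all curvature bounds, but in their theorem on sequences the Hausdorff area is replaced by the larger inscribed Riemannian area. Ikonen and Wenger \cite{IW26} construct ultralimits of Sobolev maps and prove the stability of Dehn functions in general. This allows them to follow the strategy of \cite{LW18b} in the ultralimit, and it is the simplest earlier route to Theorem~\ref{thm:main} that we know.

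We use none of these results. Besides classical analysis and plane convex geometry, we need the existence of metric derivatives, the uniformization of smooth discs, the Cartan--Hadamard theorem for smooth surfaces, and the lower semi-continuity of the Holmes--Thompson area in finite-dimensional normed spaces (Theorem~\ref{thm:lsc}).

Here is an outline. Approximate a triangle of perimeter $L$ by loops in $X_n$ and fill these by Lipschitz discs $u_n$ of almost least area, parametrized as conformally as possible. The main object of the proof is not a limit surface but a function on the unit disc: the weak $L^2$-limit $\lambda$ of the pointwise Lipschitz constants of the maps $u_n$. We show that
\begin{equation}\label{eq:key}
\sqrt{4\pi}\,\|\lambda\|_{L^2(\Omega)}\leq\liminf_{n\to\infty}\ell(u_n|_{\partial\Omega})
\end{equation}
for all subdiscs $\Omega$. The left-hand side is a norm, so this inequality can be averaged. Averaging over translations shows that the mollifications of $\lambda$ are log-subharmonic. Averaging over rotations shows that the integral of $\lambda$ over any circle centered at the origin is at most $L$. The triangle can then be compared with a loop of length almost $L$ in a smooth Hadamard surface.

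Several ingredients are borrowed. Almost minimal, almost conformal discs are also the starting point in \cite{SW25}. The passage from the isoperimetric inequality to log-subharmonicity is due to Beckenbach and Rad\'o \cite{BR33} and is used in \cite{LW18b}. The idea of controlling boundary length by testing the sharp inequality on almost round domains also comes from \cite{LW18b}. Isoperimetric sets of normed planes serve to exclude non-Euclidean tangents in \cite{Wen08}, \cite{LW18b}, \cite{Wen19}. What appears to be new is the proof of \eqref{eq:key}, by comparing the limits of three area measures, and the observation that \eqref{eq:key} can replace the whole theory of minimal discs.

\medskip

The paper is organized as follows. Section~\ref{sec:prelim} contains definitions and the results we quote. The discs $u_n$ are constructed in Section~\ref{sec:discs} and inequality \eqref{eq:key} is proved in Section~\ref{sec:limit}. The two averaging arguments are in Section~\ref{sec:averaging}. In Section~\ref{sec:main} we deduce the theorems above.

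\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}
We write $D$ for the open unit disc in $\R^2=\mathbb{C}$, $|A|$ for Lebesgue measure, $\fint$ for mean values and $\ell$ for length. Integrals over plane curves are taken with respect to Euclidean arc length. A \emph{subdisc} is the image of $D$ under a biLipschitz embedding $\overline D\to\overline D$; its boundary may meet $S^1$. The letter $C$ stands for universal constants.

Given pointed metric spaces $(X_n,d_n,p_n)$ and a non-principal ultrafilter $\omega$ on $\N$, the ultralimit $X_\omega$ consists of the sequences $(x_n)$ with $\sup d_n(x_n,p_n)<\infty$. The distance is $\lim_\omega d_n(x_n,y_n)$, and sequences at distance zero are identified. Ultralimits of length spaces are geodesic. The asymptotic cones of $(X,d)$ are the ultralimits of sequences $(X,t_nd,p_n)$ with $t_n\to0$. See \cite{BH99}.

\subsection{The $\CAT$ condition}
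A geodesic triangle is $\CAT$ if distances between its points are at most the corresponding distances in the Euclidean triangle with the same side lengths. Let $p,q,q'$ be the vertices and let $x\in[q,q']$ satisfy $d(q,x)=t\,d(q,q')$. For the pair $p,x$ the condition reads
\begin{equation}\label{eq:CAT}
d(p,x)^2\leq(1-t)\,d(p,q)^2+t\,d(p,q')^2-t(1-t)\,d(q,q')^2.
\end{equation}
Complete, simply connected Riemannian surfaces of non-positive curvature are called Hadamard surfaces. All their triangles are $\CAT$, see \cite[II.1A.6 and II.4.1]{BH99}. The next reduction is standard, compare \cite[Lemma 3.1]{LW18b}.

\begin{lem}\label{lem:jordan}
Suppose that, in a geodesic space, \eqref{eq:CAT} holds for all triangles of perimeter less than $r_0$ which are Jordan curves. Then all triangles of perimeter less than $r_0$ are $\CAT$.
\end{lem}

\begin{proof}
It suffices to prove \eqref{eq:CAT} for all triangles of perimeter less than $r_0$. Indeed, the comparison for $x\in[q,q']$ and $y\in[q,p]$ follows by applying \eqref{eq:CAT} to the pair $x,y$ in the triangle $x,q,p$ and then to the pair $p,x$.

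Suppose \eqref{eq:CAT} fails. Replace $[q,q']$ by the closure of a maximal open subsegment on which it fails. This does not increase the perimeter, and now \eqref{eq:CAT} fails at all interior points $x$ of $[q,q']$. In particular $d(p,x)>d(p,q)-d(q,x)$ for these $x$. Hence $[p,q]$ contains no point $y\neq q$ of $[q,q']$, as one sees by taking $x$ between $q$ and $y$. Likewise $[p,q']$ meets $[q,q']$ only in $q'$. So if $p'$ is the last common point of $[p,q]$ and $[p,q']$, the triangle $p',q,q'$ is a Jordan curve. Put $a=d(p,p')$, $b=d(p',q)$, $b'=d(p',q')$ and $l=d(q,q')\geq|b-b'|$. Then
$$d(p',x)^2\leq(1-t)b^2+tb'^2-t(1-t)l^2\leq\big((1-t)b+tb'\big)^2.$$
Using both bounds we obtain
$$d(p,x)^2\leq\big(a+d(p',x)\big)^2\leq(1-t)(a+b)^2+t(a+b')^2-t(1-t)l^2.$$
This is \eqref{eq:CAT}, a contradiction.
\end{proof}

\subsection{Three Jacobians}
A seminorm $s$ on $\R^2$ is the support function of the symmetric convex set $K_s=\{\xi:\langle\xi,\cdot\rangle\leq s\}$. For an inner product $g$ on $\R^2$ put $I(s,g)=\sqrt{\det g}\,\max_{w\neq0}s(w)^2/g(w,w)$. Define
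$$\jac_-(s)=\frac{|K_s|}{\pi},\qquad \jac(s)=\frac{\pi}{|\{s\leq1\}|},\qquad \jac_+(s)=\inf_g I(s,g).$$
These are the Jacobians of the Holmes--Thompson, the Hausdorff and the inscribed Riemannian area, see \cite{Tho96}, \cite{Iva09}. Each is monotone in $s$, vanishes if $s$ is not a norm, and gets multiplied by $|\det T|$ when $s$ is composed with a linear map $T$. The Blaschke--Santal\'o inequality and John's theorem give
$$\jac_-\leq\jac\leq\jac_+\leq2\jac.$$
By the equality case of the former, a norm satisfies $\jac_-(s)=\jac(s)$ only if it is Euclidean, and then all three Jacobians agree.

\begin{lem}\label{lem:norms}
\begin{enumerate}
\item For every $\eta>0$ there is $C_\eta>0$ such that
$$\jac_+\leq(1+\eta)\jac+C_\eta(\jac-\jac_-).$$
\item For every seminorm $s$ we have $\inf_P\ell_s(\partial P)^2/|P|\leq4\pi\jac_-(s)$, where $P$ runs over the convex polygons and $\ell_s$ is length with respect to $s$.
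\end{enumerate}
\end{lem}

\begin{proof}
(i) By John's theorem it is enough to consider the compact set of norms with $|\cdot|\leq s\leq\sqrt2\,|\cdot|$, on which the Jacobians are continuous. The closed subset where $\jac_+\geq(1+\eta)\jac$ contains no Euclidean norm. So $\jac-\jac_-$ has a positive lower bound there, while $\jac_+\leq2$.

(ii) Take a symmetric convex polygon containing $K_s$ and rotate it by a right angle to obtain $P$. If $\tau$ is a unit vector along a side of $P$, then $s(\tau)$ is at most the distance from the origin to the line containing that side. Thus $\ell_s(\partial P)\leq2|P|$, and $|P|$ can be taken arbitrarily close to $\pi\jac_-(s)$.
\end{proof}

Burago and Ivanov \cite{BI02} proved that flat discs in a finite-dimensional normed space minimize the Holmes--Thompson area among discs with the same boundary. So the area integrand is quasi-convex, and the semi-continuity theorem of \cite{AF84} yields the following; see also \cite[Corollary 5.8]{LW17}.

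\begin{thm}\label{thm:lsc}
Let $V$ be a finite-dimensional normed space and $B\subset\R^2$ a round disc. If $f_n\to f$ weakly in $W^{1,2}(B,V)$, then
$$\int_B\jac_-\big(\|df(\cdot)\|_V\big)\leq\liminf_{n\to\infty}\int_B\jac_-\big(\|df_n(\cdot)\|_V\big).$$
\end{thm}

\subsection{Area and the Dehn function}\label{sec:dehn}
Let $X$ be a complete metric space. A measurable, essentially separably valued map $u\colon D\to X$ lies in $W^{1,2}(D,X)$ if the functions $d(x,u)$, $x\in X$, lie in $W^{1,2}(D)$ and their gradients have a common majorant in $L^2(D)$. Its trace is given by radial limits. At almost every $z$ there is a seminorm $\md u_z$ with $d(u(z+w),u(z))=\md u_z(w)+o(|w|)$ in the sense of approximate limits, and in the ordinary sense if $u$ is Lipschitz \cite{Kir94}, \cite[Proposition 4.3]{LW17}. One sets
$$\Area(u)=\int_D\jac(\md u_z)\,dz.$$
For a Lipschitz loop $c\colon S^1\to X$, let $\Fill(c)$ be the infimum of $\Area(u)$ over all $u\in W^{1,2}(D,X)$ with trace $c$. Then $\delta_X(r)=\sup\{\Fill(c):\ell(c)\leq r\}$.

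For a Lipschitz map $u$ we put $\lambda_u(z)=\limsup_{w\to0}d(u(z+w),u(z))/|w|$. Then $\ell(u\circ\gamma)\leq\int_\gamma\lambda_u$ for all rectifiable curves $\gamma$ in $D$. Almost everywhere, $\lambda_u^2=I(\md u,\mathrm{id})\geq\jac_+(\md u)$.

\section{Almost minimal discs}\label{sec:discs}

In this section $X$ is a complete length space, embedded isometrically in the Banach space $E=\ell^\infty(X)$. We fill a loop by a disc which inherits the isoperimetric inequality of $X$. It will be important that the main term of this inequality involves only the length of an inscribed polygon.

\begin{thm}\label{thm:discs}
Let $R>0$ and $\eps\in(0,1)$, and suppose $\delta_X(r)\leq\frac{r^2}{4\pi}+\eps$ for all $r\leq R$. Let $c\colon S^1\to X$ be Lipschitz with $\ell(c)\leq R$. Then there are a Lipschitz map $u\colon\overline D\to E$ and a diffeomorphism $\phi$ of $S^1$ fixing the cube roots of unity such that $u|_{S^1}=c\circ\phi$ and:
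\begin{enumerate}
\item $\Area(u)\leq\frac{R^2}{4\pi}+2\eps$.
\item $\int_D\lambda_u^2\leq\int_D\jac_+(\md u)+\eps$.
\item Let $\Omega$ be a subdisc and divide $u|_{\partial\Omega}$ into $N$ arcs. If the $i$-th arc has length $l_i$ and its endpoints are at distance $d_i$, then
$$4\pi\Area(u|_\Omega)\leq\Big(\sum_i d_i+N\eps\Big)^2+C\sum_il_i^2+CN\eps.$$
\end{enumerate}
\end{thm}

Let $X^t$ be the open $t$-neighborhood of $X$ in $E$. For a Lipschitz loop $\gamma$ in $X^t$ let $A_t(\gamma)$ be the infimal area of Lipschitz discs in $X^t$ with boundary $\gamma$. This number does not depend on the parametrization, because $\gamma$ is joined to its constant speed parametrization by a Lipschitz homotopy of zero area inside the curve. In particular, fillings of adjacent loops can be glued. The following lemma removes Sobolev maps from the discussion. It is the usual Lipschitz truncation, compare \cite[Proposition 3.1]{LWY20}.

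\begin{lem}\label{lem:truncation}
If $\gamma$ is a Lipschitz loop in $X$, then $A_t(\gamma)\leq\Fill(\gamma)$ for all $t>0$.
\end{lem}

\begin{proof}
Let $v\in W^{1,2}(D,X)$ have trace $\gamma$. Extend it to $B=\bar B(0,2)$ by $v(z)=\gamma(z/|z|)$, which adds no area. The functions $d(x,v)$ are Sobolev on $B$, and their gradients have a majorant $h\in L^2(B)$ which is bounded outside $D$. Apply the pointwise maximal function inequality for Sobolev functions (see \cite{HKST15}) to the points $x$ of a countable set dense in the essential image of $v$. Outside a null set this gives
$$d(v(z),v(z'))\leq|z-z'|\,\big(H(z)+H(z')\big),$$
where $H\in L^2(B)$ is a multiple of the maximal function of $h$. On $\{|z|\geq\frac32\}$ the function $H$ is bounded and $v$ is continuous. Hence for large $\Lambda$ the map $v$ is $2\Lambda$-Lipschitz outside a set $Z\subset B(0,\frac32)$ which agrees with $\{H>\Lambda\}$ up to a null set. Note that $\Lambda^2|Z|\to0$ as $\Lambda\to\infty$.

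Extend $v|_{B\setminus Z}$ coordinatewise to a $2\Lambda$-Lipschitz map $B\to E$. The extension fills $\gamma$ and has area at most $\Area(v)+4\Lambda^2|Z|$. Its image lies within $2\Lambda|Z|^{1/2}$ of $X$, since $Z$ contains no disc of radius greater than $|Z|^{1/2}$. Now let $\Lambda\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:discs}]
The function $t\mapsto A_t(c)$ is monotone and, by the lemma, at most $\frac{R^2}{4\pi}+\eps$. It therefore converges as $t\to0$. So we find $t<\eps/2$ and a Lipschitz disc $v$ in $X^t$ with boundary $c$ such that $\Area(v)<A_{4t}(c)+\eps$. Then $v$ satisfies (i). Since $v$ can be replaced on a subdisc $\Omega$ by any other filling in $X^{4t}$, we also have
\begin{equation}\label{eq:almost-min}
\Area(v|_\Omega)\leq A_{4t}(v|_{\partial\Omega})+\eps.
\end{equation}

We verify (iii) for $v$. Cut the $i$-th arc into at most $l_i/t+1$ pieces of length at most $t$. Join each division point to a point of $X$ by a segment shorter than $t$, and join consecutive points so obtained by curves in $X$ shorter than $3t$. Each piece now lies on a loop shorter than $6t$ through a point of $X$. The cone over this loop from that point lies in $X^{4t}$ and has area at most $Ct^2$. Together the cones have area at most $C\sum_i(l_i^2+t^2)$, and they move the $i$-th arc to a curve $\alpha_i$ in $X$ of length at most $3l_i+3t$.

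Join the endpoints of $\alpha_i$ by a curve $\beta_i$ in $X$ of length at most $d_i+2t$. It remains to fill the $N$ loops $\alpha_i\beta_i^{-1}$, of lengths at most $4l_i+5t$, and the loop $\beta_1\cdots\beta_N$, of length at most $\sum_id_i+N\eps$. If one of these loops is longer than $R$, then (iii) follows from (i). Otherwise it follows from \eqref{eq:almost-min}, Lemma~\ref{lem:truncation} and the bound on $\delta_X$.

Properties (i) and (iii) are invariant under diffeomorphisms of $\overline D$, and we obtain (ii) by reparametrizing. This is Morrey's $\eps$-conformality lemma, see \cite{FW20}, whose proof is short for Lipschitz maps. Let $(g_j)$ be a dense sequence of inner products. The bounded functions $\min_{j\leq k}I(\md v,g_j)$ decrease to $\jac_+(\md v)$ as $k\to\infty$. So there is a measurable field $g$ of inner products, taking finitely many values, with
$$\int_DI(\md v,g)<\int_D\jac_+(\md v)+\eps.$$
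By mollification and dominated convergence we may instead take $g$ smooth on $\overline D$. The uniformization theorem provides a conformal diffeomorphism $\psi\colon\overline D\to(\overline D,g)$ fixing the cube roots of unity. The map $u=v\circ\psi$ satisfies $\lambda_u^2=\big(I(\md v,g)\circ\psi\big)\det d\psi$ almost everywhere, and (ii) follows by a change of variables.
\end{proof}

\section{The isoperimetric inequality in the limit}\label{sec:limit}

In this section and the next, $u_n$ are maps given by Theorem~\ref{thm:discs} for spaces $X_n$ and loops $c_n$, with $R$ fixed and $\eps=\eps_n\to0$. Write $\lambda_n=\lambda_{u_n}$. By (i), (ii) and $\jac_+\leq2\jac$, the sequence $(\lambda_n)$ is bounded in $L^2(D)$.

\begin{thm}\label{thm:limit}
After passing to a subsequence, $\lambda_n$ converges weakly in $L^2(D)$ to a function $\lambda\geq0$ which satisfies \eqref{eq:key} for every subdisc $\Omega$.
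\end{thm}

We may assume that $\lambda_n\to\lambda$ weakly and that the measures with densities $\jac_-(\md u_n)$, $\jac(\md u_n)$, $\jac_+(\md u_n)$ converge weakly$^*$ on $D$ to measures $\mu_-\leq\mu\leq\mu_+$. Let $m_-\leq m\leq m_+$ be the densities of their absolutely continuous parts. By (ii), the measures $\lambda_n^2\,dz$ converge to $\mu_+$ as well. Weak lower semi-continuity of weighted $L^2$-norms and Lemma~\ref{lem:norms}(i) therefore give
\begin{equation}\label{eq:densities}
\lambda^2\leq m_+\leq(1+\eta)m+C_\eta(m-m_-)
\end{equation}
almost everywhere, for every $\eta>0$. The next two lemmas show that $m\leq m_-$. In the first we describe limit distances by countably many real functions, in the manner of \cite{Amb90} and \cite{Res97}.

\begin{lem}\label{lem:seminorms}
After passing to a subsequence, there is a measurable field of seminorms $s_z\leq\lambda(z)|\cdot|$ on $D$ such that $\jac_-(s_z)\leq m_-(z)$ almost everywhere and
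\begin{equation}\label{eq:chords}
\limsup_{n\to\infty}\|u_n(z+w)-u_n(z)\|\leq\int_0^1s_{z+tw}(w)\,dt
\end{equation}
for every $w\in\R^2$ and almost every $z\in D\cap(D-w)$.
\end{lem}

\begin{proof}
Enumerate the dyadic squares contained in $D$ as $Q_1,Q_2,\dots$ and put
$$f_{n,k}(z)=\fint_{Q_k}\|u_n(z)-u_n(y)\|\,dy.$$
This is a $1$-Lipschitz function of $u_n(z)$, so $|df_{n,k}(\cdot)|\leq\md u_n$ almost everywhere. Integrating $\lambda_n$ along segments gives the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\int_{Q_k}f_{n,k}\leq4\diam(Q_k)\int_{Q_k}\lambda_n.
\end{equation}
Thus $(f_{n,k})_n$ is bounded in $W^{1,2}(D)$. Along a diagonal subsequence, $f_{n,k}\to f_k$ weakly in $W^{1,2}(D)$ and almost everywhere, for each $k$. Clearly $|\nabla f_k|\leq\lambda$. Define
$$s_z(w)=\sup_k|\langle\nabla f_k(z),w\rangle|.$$

Let $B$ be a round disc with $\overline B\subset D$. Theorem~\ref{thm:lsc}, applied to the maps $(f_{n,1},\dots,f_{n,j})$ into $\R^j$ with the maximum norm, yields
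$$\int_B\jac_-\Big(\max_{k\leq j}|df_k(\cdot)|\Big)\leq\liminf_{n\to\infty}\int_B\jac_-(\md u_n)\leq\mu_-(\overline B).$$
The integrand on the left increases to $\jac_-(s)$ as $j\to\infty$. Since $B$ is arbitrary, $\jac_-(s)\leq m_-$ almost everywhere.

Sum \eqref{eq:poincare} over the squares of side $2^{-j}$ and let $n\to\infty$. This shows that the integral of $\inf_kf_k$ over their union is $O(2^{-j})$. Hence $\inf_kf_k=0$ almost everywhere. We also have $\|u_n(z)-u_n(z')\|\leq f_{n,k}(z)+f_{n,k}(z')$. So for $z,z'$ outside a null set,
$$\limsup_{n\to\infty}\|u_n(z)-u_n(z')\|\leq\inf_k\big(f_k(z)+f_k(z')\big)\leq\sup_k|f_k(z')-f_k(z)|.$$
Now \eqref{eq:chords} follows, because $f_k(z+w)-f_k(z)=\int_0^1\langle\nabla f_k(z+tw),w\rangle\,dt$ for almost every $z$.
\end{proof}

\begin{lem}\label{lem:upper}
We have $m(z)\leq\jac_-(s_z)$ for almost every $z\in D$.
\end{lem}

\begin{proof}
Let $P$ be an open convex polygon and let $\tau$ be the unit tangent of its boundary. We claim that almost every translate $P'$ of $P$ with closure in $D$ satisfies
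\begin{equation}\label{eq:polygon}
\Big(4\pi\int_{P'}m\Big)^{1/2}\leq\int_{\partial P'}s(\tau).
\end{equation}
For $j\in\N$, divide each side of $P'$ into $j$ equal segments. For almost every translate, \eqref{eq:chords} holds for all these segments and all $j$. Moreover, by Fubini's theorem and Fatou's lemma, $S=\liminf_n\int_{\partial P'}\lambda_n^2$ is finite for almost every translate. Apply Theorem~\ref{thm:discs}(iii) to the $j$-th subdivision. By \eqref{eq:chords} and the Cauchy--Schwarz inequality,
$$\limsup_{n\to\infty}\sum_id_i\leq\int_{\partial P'}s(\tau)\qquad\text{and}\qquad\sum_il_i^2\leq\frac{\diam P}{j}\int_{\partial P'}\lambda_n^2.$$
Therefore
$$4\pi\mu(P')\leq4\pi\liminf_{n\to\infty}\Area(u_n|_{P'})\leq\Big(\int_{\partial P'}s(\tau)\Big)^2+\frac{CS\diam P}{j},$$
and \eqref{eq:polygon} follows as $j\to\infty$.

Let $z$ be a Lebesgue point of $m$ and of the functions $y\mapsto s_y(\tau)$, for the finitely many values of $\tau$. For small $r>0$ the claim, applied to $rP$, gives \eqref{eq:polygon} for $P'=z+r(a+P)$ and almost every $a\in D$. Divide by $r$, average over $a\in D$ and let $r\to0$. The result is
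$$4\pi\,m(z)\,|P|\leq\ell_{s_z}(\partial P)^2.$$
For almost every $z$ this holds for all $P$ with rational vertices, and hence for all $P$. Lemma~\ref{lem:norms}(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
The two lemmas give $m=m_-$, so $\lambda^2\leq m$ by \eqref{eq:densities}. Let $\Omega$ be a subdisc and divide $u_n|_{\partial\Omega}$ into $N$ arcs of equal length. Theorem~\ref{thm:discs}(iii) gives
$$4\pi\int_\Omega\lambda^2\leq4\pi\mu(\Omega)\leq4\pi\liminf_{n\to\infty}\Area(u_n|_\Omega)\leq\Big(1+\frac CN\Big)\liminf_{n\to\infty}\ell(u_n|_{\partial\Omega})^2.$$
Now let $N\to\infty$.
\end{proof}

\section{Constructing comparison surfaces}\label{sec:averaging}

Let $(u_n)$ and $\lambda$ be as in Theorem~\ref{thm:limit} and suppose that $\limsup_n\ell(c_n)\leq L$. By averaging \eqref{eq:key} in two ways we prove:

\begin{thm}\label{thm:surface}
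For all $r\in(0,1)$ and $\eta>0$ there are $\rho\in(r,1)$ and a smooth positive function $h$ on $B(0,\rho)$, with $h\geq\lambda$ almost everywhere, such that $(B(0,\rho),h^2|dz|^2)$ is a Hadamard surface in which the circle $\{|z|=r\}$ has length at most $L+\eta$.
\end{thm}

Let $\varrho_\sigma\geq0$ be the standard radial mollifier of radius $\sigma$ and put $\lambda^\sigma=\lambda*\varrho_\sigma$ on $B(0,1-\sigma)$. The first lemma is the argument of \cite{BR33}.

\begin{lem}\label{lem:subharmonic}
The function $h=\lambda^\sigma$ satisfies
\begin{equation}\label{eq:logsub}
h\geq0,\qquad\Delta h\geq0,\qquad|\nabla h|^2\leq h\,\Delta h.
\end{equation}
\end{lem}

\begin{proof}
Let $B$ be a round disc with closure in $B(0,1-\sigma)$. Minkowski's integral inequality, \eqref{eq:key} and Fatou's lemma give
$$\sqrt{4\pi}\,\|h\|_{L^2(B)}\leq\int\sqrt{4\pi}\,\|\lambda\|_{L^2(B-a)}\,\varrho_\sigma(a)\,da\leq\liminf_{n\to\infty}\int_{\partial B}\lambda_n*\varrho_\sigma=\int_{\partial B}h.$$
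Equivalently, $\fint_Bh^2\leq(\fint_{\partial B}h)^2$. If $B$ has radius $t$, Taylor expansion at its center turns this into
$$h^2+\frac{t^2}{4}\big(h\Delta h+|\nabla h|^2\big)\leq h^2+\frac{t^2}{2}\,h\Delta h+o(t^2).$$
So $|\nabla h|^2\leq h\Delta h$. In particular $\Delta h\geq0$ where $h>0$. The same holds at the zeros of $h$, since these are minima.
\end{proof}

It follows that $\lambda$ has a subharmonic representative, which we use from now on. Thus $\lambda$ is locally bounded, $\lambda^\sigma$ decreases pointwise to $\lambda$ as $\sigma\to0$, and $\int_{|z|=r}\lambda$ is non-decreasing in $r$.

\begin{lem}\label{lem:boundary}
We have $\int_{|z|=r}\lambda\leq L$ for all $r\in(0,1)$.
\end{lem}

\begin{proof}
Use the coordinate $z=e^{i\zeta}$, with $\zeta$ in the upper half-plane, and put $\tilde\lambda(\zeta)=\lambda(e^{i\zeta})|e^{i\zeta}|$. The function
$$G(y)=\int_{|z|=e^{-y}}\lambda=\int_0^{2\pi}\tilde\lambda(x+iy)\,dx$$
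is non-increasing, and we must show that $G(0+)\leq L$. Define $G_n$ in the same way from $\lambda_n$. Then $G_n\to G$ weakly in $L^2(0,1)$. We also regard $G$ and $G_n$ as functions of $\zeta=x+iy$ which do not depend on $x$.

Let $k\geq3$ be odd. Let $P$ be a regular $k$-gon in the upper half-plane, of side length $b$ and diameter less than $1$, with one side on the real axis. Denote the union of the other sides by $\partial'P$. We have $\sqrt{4\pi|P|}=a_kb$, where
$$a_k=\sqrt{\pi k\cot(\pi/k)}=k-O(1/k).$$
For the subdisc $\Omega_x=\{e^{i(x+\zeta)}:\zeta\in P\}$, inequality \eqref{eq:key} and the Cauchy--Schwarz inequality give
$$a_kb\fint_P\tilde\lambda(x+\cdot)\leq\liminf_{n\to\infty}\ell(u_n|_{\partial\Omega_x}).$$
Integrating over $x\in[0,2\pi]$ and using Fatou's lemma, we obtain
$$a_kb\fint_PG\leq\liminf_{n\to\infty}\Big(b\,\ell(c_n)+\int_{\partial'P}G_n\Big).$$
As $k$ is odd, no side in $\partial'P$ is horizontal. The last integral is therefore the integral of $G_n$ against a fixed bounded function of $y$, and it converges to $\int_{\partial'P}G$. Hence
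\begin{equation}\label{eq:kgon}
a_k\fint_PG\leq L+(k-1)\fint_{\partial'P}G.
\end{equation}

First take $k=3$. Both $G$ and the width of the triangle $P$ are non-increasing in $y$, so $\fint_PG\geq\fint_{\partial'P}G$. Since $a_3^2=\pi\sqrt3>4$, we get $\fint_{\partial'P}G\leq L/(a_3-2)$ for all small $b$. Thus $G(0+)$ is finite. Now let $b\to0$ in \eqref{eq:kgon} for an arbitrary odd $k$. This gives $(a_k-k+1)\,G(0+)\leq L$, and the lemma follows as $k\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
By Lemma~\ref{lem:boundary} we can choose $\sigma$ so small that $\rho=1-\sigma>r$ and $\int_{|z|=r}\lambda^\sigma<L+\eta$. The density $h_0=2\rho/(\rho^2-|z|^2)$ of the hyperbolic metric on $B(0,\rho)$ satisfies \eqref{eq:logsub}. By the Cauchy--Schwarz inequality, \eqref{eq:logsub} is preserved under sums. So it holds for $h=\lambda^\sigma+\kappa h_0\geq\lambda$ whenever $\kappa>0$. The metric $h^2|dz|^2$ has curvature $-h^{-2}\Delta\log h\leq0$ and is complete because $h\geq\kappa h_0$. For small $\kappa$ the length bound holds as well.
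\end{proof}

\section{Proof of the main result and consequences}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(X_\omega,d)$ be an ultralimit of $(X_n)$. By Lemma~\ref{lem:jordan} it suffices to prove \eqref{eq:CAT}, with $0<t<1$, for a triangle $p,q,q'$ which is a Jordan curve of length $L<r_0$. Let $c\colon S^1\to X_\omega$ be a constant speed parametrization and fix $R\in(L,r_0)$. Since Dehn functions are monotone, there are $\eps_n\to0$ such that $\delta_{X_n}(r)\leq\frac{r^2}{4\pi}+\eps_n$ for all $r\leq R$ and all large $n$.

Consider the images under $c$ of $j$ equally spaced points of $S^1$. For infinitely many $n$ there are $j$ points in $X_n$ with the same mutual distances up to an error less than $j^{-2}$. Join consecutive ones by curves of length at most $L/j+j^{-2}$. Letting $j\to\infty$ and passing to a subsequence of $(X_n)$, we obtain Lipschitz loops $c_n$ in $X_n$ with $\limsup\ell(c_n)\leq L$ and
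\begin{equation}\label{eq:loops}
d_n(c_n(\theta),c_n(\theta'))\to d(c(\theta),c(\theta'))\quad\text{uniformly on }S^1\times S^1.
\end{equation}
The ultrafilter plays no further role, so we may pass to subsequences freely. Let $u_n$ and $\phi_n$ be given by Theorem~\ref{thm:discs} and $\lambda$ by Theorem~\ref{thm:limit}.

The maps $\phi_n$ are equi-continuous, by the classical argument of Courant and Lebesgue. Indeed, let $\zeta\in S^1$ and let $\sigma>0$ be small. Integration in polar coordinates gives a radius $\sigma'\in(\sigma,\sqrt\sigma)$ such that
$$\ell(u_n|_{D\cap\partial B(\zeta,\sigma')})^2\leq C\|\lambda_n\|_{L^2}^2/|\log\sigma|.$$
By \eqref{eq:loops} and the injectivity of $c$, the endpoints of the arc $\phi_n(S^1\cap B(\zeta,\sigma'))$ are as close as we like if $\sigma$ is small and $n$ is large. This arc contains at most one cube root of unity, so it is short. We may thus assume that $\phi_n$ converges uniformly to a continuous, weakly monotone surjection $\phi\colon S^1\to S^1$.

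Denote the points $p,q,x,q'$ by $x_1,\dots,x_4$, with indices modulo $4$, and write $x_i=c(\theta_i)$. The functions $\|u_n-c_n(\theta_i)\|$ have gradients bounded by $\lambda_n$, and their boundary values converge uniformly to $d(x_i,c\circ\phi)$. A subsequence therefore converges weakly in $W^{1,2}(D)$ to a function $F_i$ with trace $d(x_i,c\circ\phi)$ and with $|\nabla F_i|\leq\lambda$. We take its locally Lipschitz representative, whose radial limits equal the trace almost everywhere. Given $\eta>0$, we can hence find $r<1$ and points $z_1,\dots,z_4$, in cyclic order on $\{|z|=r\}$, such that
$$|F_i(z_j)-d(x_i,x_j)|<\eta\qquad\text{for all }i,j.$$

Let $M$ be the Hadamard surface given by Theorem~\ref{thm:surface} for $r$ and $\eta$. Since $|\nabla F_i|\leq h$, the functions $F_i$ are $1$-Lipschitz on $M$. Thus
\begin{equation}\label{eq:lower}
d_M(z_i,z_j)\geq d(x_i,x_j)-2\eta.
\end{equation}
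On the other hand, $\sum_jd_M(z_j,z_{j+1})\leq L+\eta=\sum_jd(x_j,x_{j+1})+\eta$. Together with \eqref{eq:lower} this forces
\begin{equation}\label{eq:upper}
d_M(z_j,z_{j+1})\leq d(x_j,x_{j+1})+7\eta.
\end{equation}
Let $y$ be the point of the geodesic $[z_2,z_4]$ in $M$ with $d_M(z_2,y)=t\,d_M(z_2,z_4)$. For $i=1,3$, inequality \eqref{eq:CAT} in $M$ together with \eqref{eq:lower} and \eqref{eq:upper} gives
$$d_M(z_i,y)^2\leq(1-t)\,d(x_i,q)^2+t\,d(x_i,q')^2-t(1-t)\,d(q,q')^2+O(\eta).$$
Up to the error term, the right-hand side vanishes for $i=3$ and equals the right-hand side of \eqref{eq:CAT} for $i=1$. Finally, \eqref{eq:lower} shows that
$$d(p,x)\leq d_M(z_1,y)+d_M(y,z_3)+2\eta.$$
Letting $\eta\to0$ proves \eqref{eq:CAT}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
If $X_n=(X,t_nd)$ with $t_n\to0$, then $\delta_{X_n}(r)=t_n^2\,\delta_X(r/t_n)$. So Theorem~\ref{thm:main} applies with $r_0=\infty$.
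\end{proof}

We close with the criterion of \cite{LW18b} and \cite{SW25} for non-positive curvature.

\begin{cor}
A complete length space $X$ with $\delta_X(r)\leq\frac{r^2}{4\pi}$ for all $r>0$ is $\CAT$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, applied to the constant sequence, $X$ embeds isometrically into a $\CAT$-space. It therefore satisfies the $\CAT$ four-point condition. A complete length space with this property is $\CAT$ by \cite[Proposition II.1.11]{BH99}.
\end{proof}

\end{document}
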